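# Quantum Physical Unclonable Functions: Trading Queries for Challenge Copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary quantum Physical Unclonable Function (qPUF) is selectively unforgeable if an adversary who has returned the device cannot produce its response to a random challenge. Arapinis, Delavar, Doosti and Kashefi bounded the forging probability by $(d+1)/D$. Here $D$ is the dimension of the device, $d$ is the dimension spanned by the queries, and the adversary sees one copy of the challenge. We determine the security of a Haar-random qPUF against $q$ arbitrary queries followed by $k$ copies of the challenge, where $k=\infty$ stands for a classical description. The answer is governed by $x=qk/(D(D+k))$. For all parameters the optimal forging probability is $\Theta(\min\{1,1/D+x\})$. When $k$ and $D$ are large it equals $1-e^{-x}+o(1)$, uniformly in $q$. A non-adaptive attack attains this value, and adaptive, controlled, inverse and conjugate queries do not improve the limit. The same results give the high-dimensional optimum of port-based state preparation with an arbitrary resource state, and of unitary storage and retrieval with a known input.

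## 1 Introduction

A Physical Unclonable Function identifies a device through behaviour that arises from uncontrolled manufacturing disorder [2]. Arapinis et al. [1] developed a quantum version, in which the device applies an unknown unitary $U$ to states in $\mathbb C^D$. Their main positive result is selective unforgeability, on which qPUF identification protocols rest [3]. An adversary queries the device, gives it back, and receives one copy of a random state $|\psi\rangle$. If the queries span $d$ dimensions, Theorem 6 of [1] bounds the chance of producing $U|\psi\rangle$ by $(d+1)/D$.

This leaves the actual level of security open. A single query on half of a maximally entangled state has full support, so the bound says nothing about it. The bound also assumes that exactly one copy of the challenge reaches the adversary. A verifier may send several copies, its source may leak more, and the description of the challenge may become known. Finally, the bound comes with no matching attack.

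### Our Contributions

We allow the adversary $q$ queries, $k$ copies of the challenge, and unlimited computation and memory. Throughout,

$$x=\frac{qk}{D(D+k)},\qquad s=\frac1k+\frac1D,$$

with $x=q/D$ and $s=1/D$ when $k=\infty$.

- *Challenge copies can replace queries.* An explicit attack forges any unitary qPUF with probability at least $\frac{k}{k+1}(1-e^{-x})$ (Theorem 1).
- *A Haar-random qPUF stays unforgeable for every $k$.* Forward queries give success probability at most $1/D+x$. With inverse and conjugate queries the bound is twice this (Theorem 2).
- *The optimal forging probability is $1-e^{-x}+O(s^{1/7})$* (Theorem 3). This is our main result. As $\min\{k,D\}\to\infty$, reaching a fixed success probability $f\in(0,1)$ takes $(1+o(1))\frac{D(D+k)}{k}\ln\frac1{1-f}$ queries.
- *Forging a known challenge with error $\epsilon$ takes $\Theta(D\log(1/\epsilon))$ forward queries*, uniformly in $D\ge3$ and $\epsilon\le1/8$ (Theorem 4).

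### Other Related Works

Later work on qPUFs has treated constructions from designs [4], the link with pseudorandomness [5], and measurement-based devices [6]. The closest quantitative results come from the storage and retrieval of unitaries and from port-based teleportation [9]. They cover three special cases.

For $k=1$, Bisio et al. [7] reduced storage and retrieval to unitary estimation, and Yoshida et al. [8] identified the latter with optimal port-based teleportation [10]. For ordinary queries this gives entanglement fidelity at most $(q+1)/D^2$, with equality when $q<D$. That is the case $k=1$ of our bound $1/D+x$, and we do not claim it as new.

For $q=1$, Grosshans et al. [11] found the optimal probability $k/(D(D+k-1))$ of teleporting exactly, without correction, from $k$ copies through one maximally entangled pair. Our attack repeats their measurement and accounts for the damage that each failure does to the copies.

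For $k=\infty$, the column method of remote state preparation [12] succeeds with probability $1-(1-1/D)^q$. Muguruza and Speelman [13] proved it optimal among port-based schemes that use maximally entangled pairs. For arbitrary resource states they obtained $q=\Omega(D/\log D)$ at high fidelity, and asked for the optimum. Brzić et al. [14] solved storage and retrieval with a known input for one query. For more queries they gave numerical evidence that this method is the best exact heralded protocol. To our knowledge, no matching converse was known for general strategies with many queries and many copies.

Our proofs keep the hidden instance in a quantum register, as in the adversary method [15], and decompose that register into representations, as in [7]. Lemma 3 uses partial fractions of interlacing sequences, a tool from Kerov's work [16].

## 2 Sequential Teleportation Attack

Let $V=\mathbb C^D$ with $D\ge2$. For finite $k\ge1$ set

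$$N=D+k-1,\qquad p=\frac{k}{DN},\qquad \eta=1-p-\frac1{N^2}>0 .$$

For $k=\infty$ set $p=1/D$ and $\eta=1-1/D$.

### 2.1 Description of the attack

The challenge copies lie in $\mathrm{Sym}^kV$. Let $b_1,\dots,b_D$ be the bosonic annihilation operators, and let $E_{ij}=b_i^\dagger b_j=\sum_{m=1}^k|i\rangle\langle j|_m$. The measurement operator of [11] can be written as

$$M=\frac1N\sum_{i,j}E_{ij}\otimes|i\rangle\langle j| .$$

It is a projector, because $M=J^\dagger J/N$ for $J=\sum_jb_j\otimes\langle j|$, and $JJ^\dagger=NI$.

**Stage 1.** Prepare $q$ pairs $R_nO_n$ in the state $D^{-1/2}\sum_j|j\rangle|j\rangle$. Query the qPUF on each $O_n$.

**Stage 2.** When the challenge arrives, measure $\{M,I-M\}$ on the copies and $R_n$, for $n=1,2,\dots,q$. At the first outcome $M$, stop and output $O_n$.

**Stage 3.** If every measurement fails, output $I/D$.

For $k=\infty$, replace $M$ by the projector onto $|\bar\psi\rangle$ in $R_n$. This is the column method.

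### 2.2 Output fidelity analysis

**Theorem 1 (Challenge copies can replace queries).** *For every $U$ and $|\psi\rangle$, the output has fidelity $\frac1D+(1-\frac1D)\theta$ with $U|\psi\rangle$, where*

$$\theta=p\,\frac{1-\eta^q}{1-\eta}\ \ge\ \max\Big\{\frac{k}{k+1}(1-e^{-x}),\ x-x^2\Big\}.$$

*Proof:* For $k=\infty$ the rounds are independent and each yields $U|\psi\rangle$ with probability $1/D$, which gives the claim. Let $k$ be finite.

Suppose the copies enter a round in the unnormalised state $\rho$, with one-particle marginal $\rho^{(1)}$. Outcome $M$ leaves the output register in the state

$$\frac1{DN}\sum_{i,j}\mathrm{tr}(\rho E_{ij})\,U|j\rangle\langle i|U^\dagger=p\,U\rho^{(1)}U^\dagger .$$

The other outcome, after the pair is discarded, leaves the copies in the state

$$\Lambda(\rho)=(1-2p)\rho+\frac1{DN^2}\sum_{i,j}E_{ij}\rho E_{ji}.$$

The map $\Lambda$ is self-adjoint. Since $\sum E_{ij}E_{ji}=kNI$, we have $\Lambda(I)=(1-p)I$.

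For a traceless matrix $X$ put $\hat X=\sum X_{ij}E_{ij}$. The commutation relations give $\sum[E_{ij},[E_{ji},\hat X]]=2D\hat X$. Hence $\sum E_{ij}\hat XE_{ji}=(kN-D)\hat X$, and so $\Lambda(\hat X)=\eta\hat X$. After $n$ failures the one-particle marginal is therefore

$$\eta^n\big(|\psi\rangle\langle\psi|-I/D\big)+(1-p)^nI/D .$$

Summing over the rounds and adding Stage 3, the output is $\theta\,U|\psi\rangle\langle\psi|U^\dagger+(1-\theta)I/D$.

Finally, $1-\eta=cp$ with $c=1+D/(kN)\le1+1/k$, and $qp\ge x$. Thus $\theta\ge(1-e^{-cx})/c$. This is at least $(1-e^{-x})/c$ and at least $x-cx^2/2$. $\square$

## 3 Haar-Random Quantum Physical Unclonable Functions

**Definition 1 (Haar qPUF).** *A Haar qPUF is a unitary qPUF whose generation algorithm samples $U$ from the Haar measure on $\mathrm U(D)$.*

Some assumption of this kind is necessary. The unknownness condition of [1] concerns only an adversary who has made no queries. A uniformly random Pauli operator meets it, yet one entangled query identifies that operator. Section 4 extends our bounds to families that merely look Haar-random.

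### 3.1 Security notion

**Game 1 (Selective forgery with $q$ queries and $k$ copies).**

- **Setup.** The challenger samples a Haar qPUF $U$.
- **Learning.** The adversary makes at most $q$ adaptive queries. Each applies one of $I,U,U^T,U^\dagger,\bar U$ to a register of its choice. A quantum control may select which one.
- **Challenge.** Access to the device ends. The challenger samples an independent Haar-random state $|\psi\rangle$ and sends $|\psi\rangle^{\otimes k}$. If $k=\infty$, it sends a classical description.
- **Guess.** The adversary returns a state on $V$. It wins if the projective test onto $U|\psi\rangle$ accepts.

**Definition 2 (Forging probability).** *$P(q,k)$ is the supremum of the winning probability in Game 1. $P^{\to}(q,k)$ is the supremum over forward adversaries, which use only $I$, $U$ and $U^T$.*

The winning probability $F$ is the mean fidelity of the guess, so it also controls the tests in [1]. A SWAP test accepts with probability $(1+F)/2$. The ideal test with fidelity threshold $\delta$ accepts with probability at most $F/\delta$, by Markov's inequality. The bound in [1] is stated for every $\delta>0$, but some dependence on $\delta$ is unavoidable: a fixed guess has non-zero fidelity almost surely.

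Upper bounds need only be proved for finite $k$. Covariant estimation from $k$ copies gives a Haar-distributed estimate with mean fidelity $(k+1)/(D+k)$ [19]. Running a $k=\infty$ adversary on this estimate loses at most $\sqrt{(D-1)/(D+k)}$. Hence $P(q,\infty)=\lim_kP(q,k)$, and likewise for $P^\to$.

### 3.2 Security analysis

We first write the whole game as one vector. Defer all measurements. After the learning phase the adversary holds a unit vector $\phi_U$ whose entries are polynomials of degree at most $q$ in the entries of $U$ and $\bar U$. For a forward adversary, $\bar U$ does not occur. The adversary then applies an isometry $W$ from its memory and the challenge copies into $V\otimes\mathcal E$, where $V$ carries the guess.

Let $S_k$ be the space of homogeneous polynomials of degree $k$ in $z\in\mathbb C^D$, with the inner product of the standard complex Gaussian measure. The derivative $\partial_j$ is adjoint to multiplication by $z_j$. Define the unit vector

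$$\Psi(U,z)=\frac{W(\phi_U\otimes z^{\otimes k})}{\sqrt{\mathbb E|z|^{2k}}}\ \in\ L^2(\mathrm U(D))\otimes S_k\otimes V\otimes\mathcal E .$$

For any $\Theta$ in this space, with components $\Theta_i$ along $V$, let

$$T\Theta=\sum_{i,j}\bar U_{ij}\,\partial_j\Theta_i .$$

**Lemma 1.** *The winning probability is $F=(1+\|T\Psi\|^2)/(D+k)$. Moreover $\|T\|^2\le D+k$.*

*Proof:* Put $g=U^\dagger\Theta$. From $[\partial_l,z_j]=\delta_{jl}$,

$$\mathbb E\,\|(Uz)^\dagger\Theta\|^2=\sum_{j,l}\langle z_lg_j,z_jg_l\rangle=\|g\|^2+\Big\|\sum_j\partial_jg_j\Big\|^2=\|\Theta\|^2+\|T\Theta\|^2 .$$

The length and direction of $z$ are independent, and $\mathbb E|z|^{2k+2}=(D+k)\mathbb E|z|^{2k}$. So the left side is at most $(D+k)\|\Theta\|^2$, and it equals $(D+k)F$ when $\Theta=\Psi$. $\square$

Next we decompose $T$, using the facts collected in Appendix A. Irreducible representations $V_\lambda$ of $\mathrm U(D)$ are labelled by signatures, that is, integers $\lambda_1\ge\dots\ge\lambda_D$. Write $d_\lambda=\dim V_\lambda$ and $|\lambda|=\sum_i|\lambda_i|$.

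Let $\Psi_\lambda$ be the component of $\Psi$ in the summand $\bar V_\lambda\otimes V_\lambda$ of $L^2(\mathrm U(D))$, and let $p_\lambda=\|\Psi_\lambda\|^2$. This probability distribution is supported on $|\lambda|\le q$. For a forward adversary it is supported on partitions.

An *edge* $\gamma:\lambda\to\mu$ *of row $i$* joins two signatures such that $\mu$ is $\lambda$ with its $i$-th entry lowered by one. Put $t_\gamma=d_\mu/(Dd_\lambda)$. Multiplication by $\bar U_{ij}$ moves along edges. Thus $T=\sum_\gamma T_\gamma$, where $T_\gamma$ maps the summand $\lambda$ to the summand $\mu$.

As a representation, $S_k=\mathrm{Sym}^k\bar V$. The product $V_\lambda\otimes S_k$ contains once each $V_\nu$ with

$$\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_D\ge\nu_D,\qquad\sum_i(\lambda_i-\nu_i)=k,\tag{1}$$

and nothing else. Let $Q_{\lambda\nu}$ be the projector onto this component. On the signatures satisfying (1), define the distribution $\Pr_\lambda[\nu]=d_\nu/(d_\lambda\dim S_k)$.

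**Lemma 2.** *There are weights $w_\gamma\ge0$, summing to $p_\lambda$ over the edges leaving $\lambda$, such that every edge $\gamma:\lambda\to\mu$ of row $i$ satisfies:*

*(a) $\|T_\gamma\Psi\|^2\le\frac kD\,p_\lambda$.*

*(b) $\|T_\gamma\Psi\|^2\le\frac kD\big(w_\gamma+\sqrt{s\,w_\gamma p_\lambda/t_\gamma}\big)$.*

*(c) $Q_{\lambda\nu}$ commutes with $T_\gamma^\dagger T_\gamma$, and $T_\gamma Q_{\lambda\nu}=0$ if $\nu_i=\lambda_i$.*

*In addition, $\|Q_{\lambda\nu}\Psi\|^2=p_\lambda\Pr_\lambda[\nu]$.*

The proof is in Appendix B. Part (a) already gives security for every $k$.

**Theorem 2 (Selective unforgeability with any number of copies).** *For all $D\ge2$, $q\ge0$ and $1\le k\le\infty$,*

$$P^\to(q,k)\le\frac1D+x,\qquad P(q,k)\le2\Big(\frac1D+x\Big).$$

*Proof:* Different summands $\mu$ are orthogonal. Lemma 2(a) and the triangle inequality give

$$\|T\Psi\|^2\le\frac kD\,Y,\qquad Y=\sum_\mu\Big(\sum_{\lambda\to\mu}\sqrt{p_\lambda}\Big)^2 .$$

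Let $h=\sum_\lambda\sqrt{p_\lambda}\,\chi_\lambda$, where $\chi_\lambda$ is the character of $V_\lambda$. By orthonormality of characters, $Y=\|\overline{\mathrm{tr}\,U}\cdot h\|^2=\|\mathrm{tr}\,U\cdot h\|^2$. Multiplication by $\mathrm{tr}\,U$ adds a box to a partition. For a forward adversary, the first inequality in (A.2) therefore gives $Y\le q+1$.

In general, identify $\lambda$ with the pair of partitions $(\lambda^+,\lambda^-)$ formed by its positive and negative entries. An edge either removes a box from $\lambda^+$ or adds one to $\lambda^-$. Separate the two types with $(a+b)^2\le2a^2+2b^2$ and apply (A.2) to each. This gives

$$Y\le2\sum_\lambda p_\lambda\big(|\lambda^+|+|\lambda^-|+1\big)\le2(q+1).$$

Both claims now follow from Lemma 1, since $\frac{1+k(q+1)/D}{D+k}=\frac1D+x$. $\square$

Theorems 1 and 2 show that $P$ and $P^\to$ are $\Theta(\min\{1,1/D+x\})$, with absolute constants. They also give

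$$\big(1-\tfrac1D\big)(x-x^2)\le P^\to(q,k)-\tfrac1D\le x .$$

So for small $x$ and large $D$, the forward advantage over guessing is $(1+o(1))x$, whatever $k$ is.

For $x$ of order one we need a finer argument. The idea is that, to win, the adversary almost always needs $\nu$ to differ from $\lambda$ in one of its first few rows. The next lemma shows that no choice of $\lambda$ makes this event too likely.

**Lemma 3.** *Let $\lambda$ be a signature, let $1\le r<D$, and let $\bar\lambda$ be the mean of $\lambda_{r+1},\dots,\lambda_D$. Then*

$$\Pr\nolimits_\lambda[\nu_i=\lambda_i\text{ for all }i\le r]\ \ge\ \exp\Big(-\sum_{i=1}^r\frac{k(\lambda_i-\bar\lambda)}{(D-i)(D-i+k)}\Big).\tag{2}$$

*Consequently:*

*(a) If $r\le D/2$ and $|\lambda|\le q$, this probability is at least $\exp(-x/(1-r/D)^2)$.*

*(b) For every signature $\mu$, the edges of row greater than $r$ that enter $\mu$ satisfy $\sum_\gamma1/t_\gamma\le|\mu|D^2/r^2$.*

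The proof is in Appendix C.

**Theorem 3 (The optimal forging probability).** *There is an absolute constant $C$ such that, for all $D\ge2$, $q\ge0$ and $1\le k\le\infty$,*

$$1-e^{-x}-\frac1{k+1}\ \le\ P^\to(q,k)\ \le\ P(q,k)\ \le\ 1-e^{-x}+C\Big(\frac1k+\frac1D\Big)^{1/7}.$$

*Proof:* The lower bound follows from Theorem 1. For the upper bound, take $k$ finite. We may assume $s\le4^{-6}$ and $x\le\ln(1/s)$, since otherwise the right side is at least $1$ for $C\ge4$.

Put $r=\lceil Ds^{1/6}\rceil$ and $\varepsilon=r/D$. Since $s\ge1/D$, we have $s^{1/6}\le\varepsilon\le2s^{1/6}\le1/2$. Let $Q$ be the sum of the projectors $Q_{\lambda\nu}$ for which $\nu_i<\lambda_i$ for some $i\le r$. We bound the contributions of $Q\Psi$ and $(I-Q)\Psi$ separately.

*The first rows.* Lemmas 2 and 3(a) give

$$\|Q\Psi\|^2\le1-e^{-x/(1-\varepsilon)^2}\le1-e^{-x}+3\varepsilon .\tag{3}$$

The last step uses $(1-\varepsilon)^{-2}\le1+6\varepsilon$ and $xe^{-x}\le1/2$.

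*The remaining rows.* Call an edge *far* if its row exceeds $r$. By Lemma 2(c), only far edges contribute to $T(I-Q)\Psi$, and $\|T_\gamma(I-Q)\Psi\|\le\|T_\gamma\Psi\|$. All sums below run over far edges $\gamma:\lambda\to\mu$ with $|\lambda|\le q$. For these edges $|\mu|\le q+1$.

The number of edges entering or leaving a signature equals its number $n$ of distinct entries. The absolute values of $n$ distinct integers sum to at least $(n^2-1)/4$. Hence all these degrees are at most $m=3\sqrt{q+1}$. For fixed $\mu$, Lemma 3(b) and Cauchy–Schwarz give

$$\sum_{\gamma\text{ into }\mu}t_\gamma^{-1/2}\le\frac{\sqrt{m(q+1)}}{\varepsilon}.$$

By Lemma 2(b), $\|T_\gamma\Psi\|\le\sqrt{k/D}\,\big(w_\gamma^{1/2}+t_\gamma^{-1/4}(s\,w_\gamma p_\lambda)^{1/4}\big)$. Applying Cauchy–Schwarz to each of the two terms,

$$\Big(\sum_{\gamma\text{ into }\mu}\|T_\gamma\Psi\|\Big)^2\le\frac{2k}D\Big[m\sum_{\gamma\text{ into }\mu}w_\gamma+\frac{\sqrt{m(q+1)}}\varepsilon\sum_{\gamma\text{ into }\mu}\sqrt{s\,w_\gamma p_\lambda}\Big].$$

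Now sum over $\mu$ and group the edges by their source. We have $\sum_\gamma w_\gamma\le1$ and $\sum_\gamma\sqrt{w_\gamma p_\lambda}\le\sum_\lambda\sqrt m\,p_\lambda=\sqrt m$. With $u=k/(D(D+k))$, this yields

$$\beta:=\frac{\|T(I-Q)\Psi\|^2}{D+k}\le6u\Big[\sqrt{q+1}+\frac{(q+1)\sqrt s}\varepsilon\Big]\le\frac{12(x+1)\sqrt s}\varepsilon .\tag{4}$$

Here we used $u\le s$ and $(q+1)u\le x+1$.

*Combining the two parts.* Lemma 1, the triangle inequality and (3) give

$$F\le\frac1{D+k}+\big(\|Q\Psi\|+\sqrt\beta\big)^2\le1-e^{-x}+s+3\varepsilon+2\sqrt\beta+\beta .$$

By (4), $\beta\le12(1+\ln(1/s))s^{1/3}$. Every error term is therefore $O(s^{1/7})$. $\square$

Theorem 3 has an additive error, so it does not say how fast the forging probability can approach one. For forward adversaries with a known challenge, the exponential rate of Theorem 1 is optimal up to a constant.

**Theorem 4 (The cost of near-perfect forgery).** *For $D\ge3$ and all $q\ge 0$,*

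$$\tfrac14\,3^{-64q/D}\ \le\ 1-P^\to(q,\infty)\ \le\ e^{-(q+1)/D}.$$

The proof is in Appendix D.

## 4 Discussion and Future Works

For an $n$-qubit Haar qPUF, forging with constant probability costs $\Theta(4^n/k)$ queries while $k\le2^n$, and $\Theta(2^n)$ queries from then on. Revealing the challenge after the device has been returned therefore halves the security exponent, and does no further harm.

The bounds extend to other families by the standard reduction that links qPUFs to pseudorandomness [5]. Suppose no algorithm with $q+1$ queries of the permitted types distinguishes a family from Haar with advantage above $\xi$. A distinguisher can run the adversary, spend one query on $|\psi\rangle$, and finish with a SWAP test. So the forging probability for that family exceeds the Haar value by at most $2\xi$.

The results also apply to teleportation. Any port-based scheme with $q$ ports, $k$ input copies and an arbitrary resource state becomes a forward adversary when $U$ is applied to each port. Conversely, Stages 1 and 2 with $U=I$, followed by an arbitrary choice of port on failure, form a port-based scheme with fidelity at least $\theta$. The optimal fidelity is thus $1-e^{-x}+O(s^{1/7})$. For $k=\infty$ this answers the first open question of [13] in the high-dimensional limit. It also shows that the repeat-until-success protocol of [14] is optimal up to an additive $O(D^{-1/7})$, for every $q$. We do not prove its exact optimality in fixed dimension.

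Several questions remain. For bounded $k$ and $x$ of order one, our bounds fix the forging probability only up to a constant factor. We have not optimised the exponent $1/7$. Theorem 4 does not cover inverse or conjugate queries. It would also be useful to have equally precise results for noisy devices and for protocols with many challenges.

## Appendix A. Background on Representations

The following facts are standard [17]. Let $\pi_\lambda$ be the representation on $V_\lambda$. The Peter–Weyl theorem identifies $\bigoplus_\lambda\bar V_\lambda\otimes V_\lambda$ unitarily with $L^2(\mathrm U(D))$, through

$$\bar u\otimes v\mapsto\sqrt{d_\lambda}\,\langle u|\pi_\lambda(U)|v\rangle .$$

Pieri's rule is the decomposition (1). For $k=1$ it says that $V_\lambda\otimes\bar V$ is the sum of the $V_\mu$ over edges $\lambda\to\mu$. Dually, tensoring with $V$ raises one entry by one. Hence polynomials of degree at most $q$ in $U,\bar U$ involve only $|\lambda|\le q$, and polynomials in $U$ alone involve only partitions.

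For a signature of $\mathrm U(n)$, put $l_j=\lambda_j+n-j$. Weyl's formula is $d_\lambda=\prod_{i<j}(l_i-l_j)/(j-i)$. Let $G_{ij}$ be the standard generators of $\mathfrak{gl}_n$. The normalised trace of $G_{ij}$ on $V_\lambda$ is $\delta_{ij}\frac1n\sum_a\lambda_a$. The Casimir operator $\sum G_{ij}G_{ji}$ acts as the scalar

$$\mathrm{Cas}(\lambda)=\sum_j\lambda_j(\lambda_j+n+1-2j)=\sum_jl_j^2-(n-1)\sum_jl_j+\mathrm{const}(n).\tag{A.1}$$

For partitions, write $\alpha\nearrow\kappa$ if $\kappa$ is $\alpha$ with one box added. Let $f^\alpha$ be the number of standard tableaux of shape $\alpha$. Then [18]

$$\sum_{\alpha:\,\alpha\nearrow\kappa}f^\alpha=f^\kappa,\qquad\sum_{\kappa:\,\alpha\nearrow\kappa}f^\kappa=(|\alpha|+1)f^\alpha .$$

For a finitely supported real function $v$, Cauchy–Schwarz gives $(\sum_\alpha v_\alpha)^2\le f^\kappa\sum_\alpha v_\alpha^2/f^\alpha$ for fixed $\kappa$. It gives $(\sum_\kappa v_\kappa)^2\le(|\alpha|+1)f^\alpha\sum_\kappa v_\kappa^2/f^\kappa$ for fixed $\alpha$. Summing over the fixed partition,

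$$\sum_\kappa\Big(\sum_{\alpha:\,\alpha\nearrow\kappa}v_\alpha\Big)^2\le\sum_\alpha(|\alpha|+1)v_\alpha^2,\qquad\sum_\alpha\Big(\sum_{\kappa:\,\alpha\nearrow\kappa}v_\kappa\Big)^2\le\sum_\kappa|\kappa|\,v_\kappa^2 .\tag{A.2}$$

## Appendix B. Proof of Lemma 2

*The form of $T_\gamma$.* Let $K:V_\lambda\otimes\bar V\to V_\mu$ be the intertwiner with $KK^\dagger=I$. Put $K_jv=K(v\otimes|j\rangle)$ and $\Pi=K^\dagger K$. The component of $\bar U_{ij}\langle u|\pi_\lambda(U)|v\rangle$ in the summand $\mu$ is $\langle K_iu|\pi_\mu(U)|K_jv\rangle$. Therefore

$$T_\gamma=\sqrt{d_\lambda/d_\mu}\;A_\gamma\otimes B_\gamma,\qquad A_\gamma=\sum_i\bar K_i\otimes\langle i|,\qquad B_\gamma=\sum_jK_j\otimes\partial_j .$$

The map $A_\gamma=\bar K$ acts on $\bar V_\lambda$ and the guess register. The projectors $A_\gamma^\dagger A_\gamma$ sum to the identity over the edges leaving $\lambda$. So the weights $w_\gamma=\|A_\gamma\Psi_\lambda\|^2$ sum to $p_\lambda$.

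The map $B_\gamma$ intertwines $V_\lambda\otimes S_k$ with $V_\mu\otimes S_{k-1}$. View $S_k$ as the symmetric subspace of $\bar V^{\otimes k}$. Then $B_\gamma^\dagger B_\gamma=\sum_{a=1}^k\Pi^{(a)}$, where $\Pi^{(a)}$ acts on $V_\lambda$ and the $a$-th factor. Writing $t=t_\gamma$, we obtain

$$T_\gamma^\dagger T_\gamma=\frac kD\,A_\gamma^\dagger A_\gamma\otimes R,\qquad R=\frac1{kt}\sum_{a=1}^k\Pi^{(a)}\ge0 .\tag{B.1}$$

*Part (c).* The operator $R$ is invariant and the decomposition (1) is multiplicity-free. So $R$ commutes with $Q_{\lambda\nu}$. Every $V_\nu$ inside $V_\mu\otimes S_{k-1}$ has $\nu_i\le\mu_i=\lambda_i-1$. By Schur's lemma, $B_\gamma$ vanishes on $V_\nu$ when $\nu_i=\lambda_i$.

*Invariant observables.* The normalised function $z^{\otimes k}$ is a maximally entangled vector in $S_k\otimes\mathrm{Sym}^kV$, and it does not depend on $U$. The isometry $W$ touches neither $L^2(\mathrm U(D))$ nor $S_k$. Hence the marginal of $\Psi_\lambda$ on $V_\lambda\otimes S_k$ is $\sigma_\lambda\otimes I/\dim S_k$, with $\mathrm{tr}\,\sigma_\lambda=p_\lambda$.

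If $X$ is an invariant operator on $V_\lambda\otimes S_k$, its partial trace over $S_k$ is a scalar. Thus

$$\langle\Psi_\lambda|X|\Psi_\lambda\rangle=p_\lambda\langle X\rangle,\qquad\langle X\rangle:=\frac{\mathrm{tr}\,X}{d_\lambda\dim S_k}.\tag{B.2}$$

Taking $X=Q_{\lambda\nu}$ proves the last assertion of the lemma.

*Part (a).* The one-particle marginal of $I/\dim S_k$ is $I/D$. So $\langle\Pi^{(a)}\rangle=t$ and $\langle R\rangle=1$. Part (a) follows from (B.1), (B.2) and $A_\gamma^\dagger A_\gamma\le I$.

*Part (b).* For $k\ge2$, the two-particle marginal is $(I+\mathrm{SWAP})/(D(D+1))$. Since $\mathrm{tr}_{\bar V}\Pi=Dt\,I$, on $V_\lambda\otimes\bar V\otimes\bar V$ we have

$$\mathrm{tr}\big(\Pi^{(1)}\Pi^{(2)}\big)=d_\lambda D^2t^2,\qquad\mathrm{tr}\big(\Pi^{(1)}\Pi^{(2)}\mathrm{SWAP}\big)=\mathrm{tr}\,\Pi^2=d_\lambda Dt .$$

Hence, for every $k\ge1$,

$$\langle R^2\rangle=\frac1{k^2t^2}\Big(kt+k(k-1)\frac{Dt^2+t}{D+1}\Big)\le1+\frac st .$$

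By (B.2), $\|(R-I)\Psi_\lambda\|^2\le p_\lambda s/t$. Cauchy–Schwarz now gives

$$\langle\Psi_\lambda|A_\gamma^\dagger A_\gamma\otimes R|\Psi_\lambda\rangle=w_\gamma+\langle A_\gamma^\dagger A_\gamma\Psi_\lambda,(R-I)\Psi_\lambda\rangle\le w_\gamma+\sqrt{s\,w_\gamma p_\lambda/t}.$$

With (B.1), this proves (b). $\square$

## Appendix C. Proof of Lemma 3

*Reduction to the last rows.* Put $n=D-r$, $l_j=\lambda_j+D-j$ and $m_j=\nu_j+D-j$. Let $\lambda'$ and $\nu'$ consist of the last $n$ entries of $\lambda$ and $\nu$. The signatures $\nu$ in the event (2) correspond bijectively to the signatures $\nu'$ that satisfy (1) relative to $\lambda'$.

Let $\mathbb E'$ denote expectation under $\Pr_{\lambda'}$ for the group $\mathrm U(n)$, and define

$$\varphi(y)=\prod_{j>r}\frac{y-m_j}{y-l_j}.$$

On the event in question, Weyl's formula gives $d_\nu/d_\lambda=(d_{\nu'}/d_{\lambda'})\prod_{i\le r}\varphi(l_i)$. Also $\dim\mathrm{Sym}^k\mathbb C^D=\prod_{a=1}^{D-1}(1+k/a)$. So the probability in (2) equals

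$$\mathbb E'\Big[\prod_{i\le r}\varphi(l_i)\Big]\ \prod_{i\le r}\Big(1+\frac k{D-i}\Big)^{-1}.\tag{C.1}$$

*A pointwise bound on $\varphi$.* In the next two steps, sums over $j$ run over $j>r$. Expand in partial fractions:

$$\varphi(y)=1+\sum_j\frac{c_j}{y-l_j},\qquad c_j=(l_j-m_j)\prod_{a>r,\ a\ne j}\frac{l_j-m_a}{l_j-l_a}.$$

The interlacing $l_{j+1}<m_j\le l_j$ implies $c_j\ge0$. Comparing the expansions of the two expressions for $\varphi$ at infinity gives

$$\sum_jc_j=k,\qquad\sum_jc_jl_j=\frac12\Big(k^2+\sum_j(l_j^2-m_j^2)\Big).\tag{C.2}$$

Let $Z=\frac1k\sum_jc_jl_j$, so that $Z\le l_{r+1}$. By convexity, for every $i\le r$,

$$\varphi(l_i)\ge1+\frac k{l_i-Z}.\tag{C.3}$$

*The mean of $Z$.* Take the normalised trace of the Casimir operator on $V_{\lambda'}\otimes\mathrm{Sym}^k\overline{\mathbb C^n}$. The second factor has signature $(0,\dots,0,-k)$ and Casimir value $k(k+n-1)$. The cross term $2\sum G_{ab}\otimes G_{ba}$ contributes $-2k\bar\lambda$. Thus

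$$\mathbb E'\,\mathrm{Cas}(\nu')=\mathrm{Cas}(\lambda')+k(k+n-1)-2k\bar\lambda .$$

By (A.1) and $\sum_j(l_j-m_j)=k$, this says $\mathbb E'\sum_j(m_j^2-l_j^2)=k^2-2k\bar\lambda$. Then (C.2) gives $\mathbb E'Z=\bar\lambda$.

*Proof of (2).* The function $H(y)=\ln(1+k/y)$ is convex for $y>0$. By (C.3) and two applications of Jensen's inequality, the logarithm of (C.1) is at least

$$\sum_{i\le r}\big[H(D-i+\lambda_i-\bar\lambda)-H(D-i)\big].$$

A convex function lies above its tangent lines, and $H'(y)=-k/(y(y+k))$. This proves (2).

*Part (a).* Each $\lambda_i-\bar\lambda$ with $i\le r$ is non-negative. For $r\le D/2$,

$$\sum_{i\le r}(\lambda_i-\bar\lambda)\le\sum_{i\le r}|\lambda_i|+\frac r{D-r}\sum_{j>r}|\lambda_j|\le q .$$

Also $(D-i)(D-i+k)\ge(1-r/D)^2D(D+k)$. Substituting both bounds into (2) gives (a).

*Part (b).* Let $\mu^*=(-\mu_D,\dots,-\mu_1)$ be the dual signature, which has the same dimension as $\mu$. Raising an entry of $\mu$ in a row greater than $r$ corresponds to lowering one of the first $D-r$ entries of $\mu^*$. Hence $\sum_\gamma1/(D^2t_\gamma)=\sum_\gamma d_\lambda/(Dd_\mu)$ is the probability, under $\Pr_{\mu^*}$ with $k=1$, that one of these entries is lowered.

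Let $a$ be the mean of the last $r$ entries of $\mu^*$. Apply (2) with $D-r$ in place of $r$, and use $1-e^{-y}\le y$. The probability is at most

$$\sum_{i\le D-r}\frac{\mu_i^*-a}{(D-i)(D-i+1)}\le\frac1{r^2}\sum_{i\le D-r}|\mu_i^*|+\frac{|a|}r\le\frac{|\mu|}{r^2}.$$

The first inequality holds because the coefficients are at most $1/r^2$ and sum to $1/r-1/D$. $\square$

## Appendix D. Proof of Theorem 4

Theorem 1 gives error $(1-1/D)^{q+1}$, which proves the upper bound. For the lower bound, take a forward adversary with error $\epsilon=1-F$. We may assume $\epsilon<1/4$.

For $\zeta,\omega$ on the unit circle, let $\Delta=\mathrm{diag}(\zeta,\omega,1,\dots,1)$. Let $B$ be Haar-random and independent of $U$, and put $U'=UB\Delta B^\dagger$. The Peter–Weyl theorem and Schur's lemma give

$$g(\zeta,\omega):=\mathbb E\langle\phi_U|\phi_{U'}\rangle=\sum_\lambda p_\lambda\frac{\chi_\lambda(\Delta)}{d_\lambda}.$$

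Only partitions occur in this sum. Expanding the characters into weights shows that $g(\zeta,\omega)=\mathbb E\,\zeta^{n_1}\omega^{n_2}$ for random integers $n_1,n_2\ge0$. By the symmetry of characters, $\mathbb En_1=\mathbb En_2\le q/D$. So $g$ is a polynomial, $|g|\le1$ on the torus, and Jensen's inequality gives

$$g(\tfrac13,\tfrac13)\ge3^{-2q/D}.\tag{D.1}$$

Suppose that $0$ lies in the convex hull of $\zeta,\omega,1$. This happens on a subset of the torus of measure $1/4$. Since $D\ge3$, there is then a unit vector $\psi_0$ with $\langle\psi_0|\Delta|\psi_0\rangle=0$. Set $\psi=B\psi_0$. Each of $(U,\psi)$ and $(U',\psi)$ is distributed as in Game 1, and the correct responses $U\psi$ and $U'\psi$ are orthogonal.

Given $\psi$, the adversary applies the same isometry in both cases. Call the resulting vectors $v,v'$ and the accepting projectors $\Gamma,\Gamma'$. Since $\Gamma\Gamma'=0$,

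$$|\langle\phi_U|\phi_{U'}\rangle|=|\langle v|v'\rangle|\le\|(I-\Gamma)v\|+\|(I-\Gamma')v'\| .$$

Each term on the right has mean square $\epsilon$. Hence $|g|\le2\sqrt\epsilon$ on that subset of the torus.

The function $\ln|g|$ is subharmonic in each variable. So $\ln g(\frac13,\frac13)$ is at most the integral of $\ln|g|$ over the torus against two Poisson kernels based at $1/3$. Each kernel is at least $1/2$, and $\ln|g|\le0$. Therefore

$$\ln g(\tfrac13,\tfrac13)\le\tfrac1{16}\ln(2\sqrt\epsilon).$$

Together with (D.1), this gives $4\epsilon\ge3^{-64q/D}$. $\square$
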